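\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\dv}{\operatorname{div}}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\title{Points of degree at most sixteen on dynamical modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37P15, 37P35; Secondary 11G30, 14G05}

\begin{document}

\begin{abstract}
We determine which dynamical modular curves for the family $x^2+c$ have infinitely many points of degree at most $8$, and which have infinitely many of degree at most $16$. It follows that exactly $91$ preperiodic portraits are realized infinitely often over number fields of degree at most $8$, and exactly $212$ over number fields of degree at most $16$. For portraits with no cycle longer than $3$, we obtain the classification in degree $2^k$ for every $k$. This extends work of Faber, Doyle--Krumm, and Doyle--Galarraga in degrees $1$, $2$, and $3$.
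\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $c\in K$, and put $f_c(x)=x^2+c$. An element of $K$ is {\bf preperiodic} for $f_c$ if its orbit is finite. The number of iterations it needs to reach a cycle is its {\bf preperiod}, and the length of that cycle is its {\bf eventual period}. Joining each preperiodic element to its image gives a finite directed graph $G(f_c,K)$, the {\bf preperiodic portrait}. A conjecture of Morton and Silverman \cite{MS} predicts that only finitely many portraits occur over fields of a given degree, and Poonen \cite{Po} has proposed the complete list over $\bbQ$.

\subsection{Portraits that occur infinitely often}

Let $\Gamma(d)$ be the set of portraits $\calP$ for which there are infinitely many $c$ such that $G(f_c,K)\cong\calP$ for some number field $K\ni c$ of degree $d$. This set is finite \cite{DK,DP}. Faber \cite{Fa} found the $7$ members of $\Gamma(1)$, Doyle and Krumm \cite{DK} the $17$ members of $\Gamma(2)$, and Doyle and Galarraga \cite{DG} the $19$ members of $\Gamma(3)$. Here we determine $\Gamma(8)$ and $\Gamma(16)$, and show that each contains $\Gamma(e)$ for all smaller $e$.

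Define $D_1(n)$ by $\sum_{k\mid n}D_1(k)=2^n$. A portrait is {\bf generic} (``generic quadratic'' in \cite{DG}) if all in-degrees are $0$ or $2$, the number $a_n$ of $n$-cycles is at most $D_1(n)/n$, and $a_1\ne1$. If such a portrait has $2b$ vertices of preperiod at least $2$, set
\[
\deg\calP:=2^b\prod_{n\ge1}\ \prod_{i=0}^{a_n-1}\big(D_1(n)-in\big).
\]

\begin{thm}\label{thm:main}
Let $d\in\{1,2,4,8,16\}$. The following conditions on a portrait $\calP$ are equivalent:
\begin{enumerate}
\item $\calP\in\Gamma(d)$;
\item $\calP\in\Gamma(e)$ for some $e\le d$;
\item $\calP$ is generic and $\deg\calP\le 6d$.
\end{enumerate}
In particular, exactly $91$ portraits are realized infinitely often in degree at most $8$, and exactly $212$ in degree at most $16$.
\end{thm}

The cases $d=1,2$ restate the results of \cite{Fa,DK}. The $212$ portraits are tabulated in Appendix~\ref{app}; none has a cycle longer than $6$ or more than $20$ vertices.

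For portraits with short cycles we can remove the bound on $d$. The {\bf core} of a generic portrait is the smallest generic subportrait containing its cycles of length at least $3$. We name a core by its list of cycle lengths.

\begin{thm}\label{thm:all}
Let $\calP$ be a generic portrait that has no cycle longer than $3$, or whose core is $(4)$, $(4,3)$, or $(4,4)$. Then \textup{(a)}, \textup{(b)}, and \textup{(c)} are equivalent for every $d=2^k$, $k\ge0$.
\end{thm}

Both results follow from a statement about the dynamical modular curves $X_1(\calP)$.

\begin{thm}\label{thm:curves}
Let $\calP$ be generic and let $d$ be a power of $2$. Assume that $d\le16$, or that $\calP$ is as in Theorem~\ref{thm:all}. If $\deg\calP\le6d$, then $X_1(\calP)$ has a morphism of degree $d$ to $\bbP^1$ over $\bbQ$. Otherwise it has only finitely many points of degree at most $d$.
\end{thm}

When $d$ is not a power of $2$, condition (c) need not describe $\Gamma(d)$; it fails for $d=3$. For such $d<16$ we only confine $\Gamma(d)$ to the lists above.

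\subsection{Remarks on the proof}

The proof in \cite{DG} treats curves one at a time by machine. Ours uses no new machine computation. We pass from a core to a general portrait by induction along double covers, and we study the cores by reduction modulo $2$ and by a Riemann--Roch count at the cusps.

We use theorems of Kadets--Vogt \cite{KV} and Song--Tucker \cite{ST}, and the method of Abramovich--Harris \cite{AH}. Bounding the degree of a map by counting cusps over a finite field goes back to Ogg, and is applied to dynatomic curves in \cite{DP,DG}. Lemma~\ref{lem:cube} is a variant of Castelnuovo's genus estimate, suggested by Lazarsfeld's gonality bound for smooth complete intersections \cite{La}. The argument of Section~\ref{sec:real} is that of \cite{DK,DG}.

\subsection*{Outline}
Section~\ref{sec:DMC} describes the curves, and Section~\ref{sec:tools} contains general facts about points of low degree. The two halves of Theorem~\ref{thm:curves} are proved in Sections~\ref{sec:finite} and~\ref{sec:infinite}. Theorems~\ref{thm:main} and~\ref{thm:all} are deduced in Section~\ref{sec:real}.

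\section{Dynamical modular curves}\label{sec:DMC}

For generic $\calP$, let $X_1(\calP)$ be the smooth projective model of the curve of pairs consisting of a parameter $c$ and an embedding of $\calP$ in the preperiodic points of $f_c$. It is geometrically irreducible, and $c$ has degree $\deg\calP$ on it \cite{Do}. We regard the vertices of $\calP$ as functions on $X_1(\calP)$, and put $N=\frac12\deg\calP$. The poles of $c$ are the {\bf cusps}, and $\Omega$ denotes their set and also their sum. As the models below show, for $\calP\neq\emptyset$ there are $N$ cusps, all rational, and every vertex has pole divisor $\Omega$.

\subsection{Dynatomic curves}\label{sec:dyn}

Fix $n$. Let $Z\subset\bbP^n$ be the closure of the affine curve, with coordinates $x_i$ for $i\in\bbZ/n$, on which $c=x_{i+1}-x_i^2$ is independent of $i$. Its affine part is the plane curve $f_c^n(x_0)=x_0$. It is a complete intersection of $n-1$ quadrics, and it meets the hyperplane at infinity transversally in the points $(s_0:\dots:s_{n-1})$ with $s\in\{\pm1\}^n$. Its components are smooth curves $Z_k\cong X_1(k)$ for $k\mid n$, and $s$ lies on $Z_k$ when the word $s$ has exact period $k$. Words of exact period $n$ are called {\bf primitive}. We write $\rho$ for the rotation $x_i\mapsto x_{i+1}$.

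We recall the ramification of $c$ on $X_1(n)$ from \cite{Bo,Mo}. There are $D_1(n)/2$ finite branch values, and those for different $n$ are distinct. For each proper divisor $k$ of $n$, at $\frac12\varphi(n/k)D_1(k)$ of them one $n$-cycle collapses to a $k$-cycle, giving $k$ points of index $n/k$. At the others two $n$-cycles collide, giving $n$ points of index $2$. The genus satisfies
\begin{equation}\label{eq:genus}
2g-2=(n-3)N-I_n,\qquad I_n=\frac12\sum_{k\mid n,\ k<n}k\,\varphi(n/k)D_1(k).
\end{equation}
For $n=3,4,5,6,7$ we have $N=3,6,15,27,63$ and $g=0,2,14,34,124$. For $n=3,4,5,6$ there are $1,3,11,20$ collisions.

We shall use the standard fact that a nonzero multilinear polynomial of degree at most $2$ is nonzero on at least a quarter of $\{\pm1\}^n$. By a {\bf linear form} we mean a linear combination of $1$ and the coordinates.

\begin{lem}\label{lem:56}
Let $n\in\{5,6\}$.
\begin{enumerate}
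\item On $X_1(n)$, the space $L(\Omega)$ consists of the linear forms.
\item For $n=6$, an odd multilinear polynomial of degree at most $3$ that vanishes on the primitive words is a multiple of $(s_0+s_3)(s_1+s_4)(s_2+s_5)$.
\item If $K$ is a canonical divisor of $X_1(n)$, then $|K-(n-4)\Omega|$ is base point free.
\end{enumerate}
\end{lem}

\begin{proof}
An odd function on $\{\pm1\}^6$ has degree at most $3$ if and only if it is orthogonal to every $s_j\prod_is_i$. Up to sign there are five imprimitive words, and they span a space of dimension $4$. So the space in (b) is a line, which proves (b).

Leading coefficients embed $W_j=L(j\Omega)/L((j-1)\Omega)$ in the functions on $\Omega$, and Riemann--Roch gives $\sum_{j\ge0}(N-\dim W_j)=g-1+N$. Polynomials of degree $j=0,1,\dots$ give subspaces of $W_j$ of dimensions $1,5,11,15$ for $n=5$, and $1,6,16,25,27$ for $n=6$. For $j\le2$ this holds because more than three quarters of the words are primitive. For $j=n-2$ the only relation on the whole cube is orthogonality to $\prod s_i$. The remaining case is (b). The codimensions add up to $28$ and $60$, which equal $g-1+N$. Hence these subspaces are the $W_j$, and (a) follows.

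Let $Z'$ be the union of the $Z_k$ with $k<n$. By adjunction, $K\sim(n-3)\Omega-Z_n\cap Z'$. So it suffices to show that, near $Z_n$, the scheme $Z'$ is cut out on $Z$ by linear forms. For $n=5$ it is a line. For $n=6$ it spans the space where $x_i=a_i+(-1)^ib$ with $a_{i+3}=a_i$. There the equations of $Z$ become
\[
b(2a_i+1)=0,\qquad a_i^2+b^2+c=a_{i+1}.
\]
These define $Z_2$ where $b\ne0$, and $Z_1\cup Z_3$ where some $2a_i+1\ne0$. The remaining point has $c=-3/4$ and is not on $Z_6$, and the points at infinity are imprimitive words.
\end{proof}

For $n=6$, the curve $Z_6$ meets the lines $Z_1,Z_2$ and the twisted cubic $Z_3$ in $2$, $4$, and $9$ points. These intersections are reduced, as $I_6=15$. The four points are conjugate over $\bbQ$, because they are given by $(2x_0+1)^2=1-\zeta$ with $\zeta$ a primitive cube root of unity.

\subsection{Reduction modulo $2$}\label{sec:mod2}

Put $\lambda=2x_0$, $z_i=x_i-x_0$, and $\delta=z_1$. The equations of $Z$ become
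\[
z_{i+1}=z_i^2+\lambda z_i+\delta,\qquad z_n=0.
\]
They define a projective model over $\bbZ_2$. It is smooth at infinity, where the equations read $z_i(z_i+\lambda)=0$, and its affine part is a curve in the $(\lambda,\delta)$-plane whose equation is monic in $\delta$.

Let $M\mapsto[M]$ be the Carlitz module for $\bbF_2[\lambda]$, given by $[\lambda](z)=z^2+\lambda z$. Modulo $2$ the plane equation is $[M_n](\delta)=0$, with $M_n=(\lambda^n-1)/(\lambda-1)$. By \cite[Chapter 12]{Ro}, this is a reduced union of smooth, geometrically irreducible curves, one for each divisor $M$ of $M_n$. The completion $C_M$ of such a curve is a Galois cover of the $\lambda$-line with group $G_M=(\bbF_2[\lambda]/M)^\times$. The point $\infty$ splits completely, and a prime not dividing $M$ is unramified, with Frobenius equal to its class in $G_M$. If $M$ is a prime power, that prime is totally ramified. The reduction of $X_1(n)$ is the union of the $C_M$ for which $M$ divides no $M_k$ with $k$ a proper divisor of $n$. On each of them $\rho$ acts as $\lambda\in G_M$.

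The numerator of the zeta function of $C_M$ is $\prod_{\chi\ne1}L(\chi,T)$. Here $\chi$ is taken primitive, $(1-T)L(\chi,T)=\sum_{a\neq0}\chi(a)T^{\deg a}$, and $\deg L(\chi,T)$ is two less than the degree of the conductor. A Frobenius eigenvalue of an elliptic curve $\bar E/\bbF_2$ generates $\bbQ(\sqrt{-1})$, $\bbQ(\sqrt{-2})$, or $\bbQ(\sqrt{-7})$, and none of these lies in $\bbQ(\zeta_{30})$. Suppose that $\deg M=4$, that $\chi^{30}=1$, and that $L(\chi,T)$ shares a root with the $L$-polynomial of $\bar E$. Then the two polynomials are equal, so
\begin{equation}\label{eq:L}
\#\bar E(\bbF_2)=4+\chi(\lambda)+\chi(\lambda+1).
\end{equation}

Let $\psi:X_1(n)\to E$ be a nonconstant morphism over $\bbQ$ to a curve of genus at most $1$. A component $C=C_M$ defines a valuation $\xi_C$ of $\bbQ_2(X_1(n))$ with uniformizer $2$. Let $\eta_C$ be its restriction to $\bbQ_2(E)$. The residue fields give a morphism $\psi_C:C\to E_C$ of curves over $\bbF_2$, with $g(E_C)\le1$. The fundamental inequality, and a count of the points above $\infty$, give
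\begin{equation}\label{eq:red}
\sum_{C\,:\,\eta_C=\eta}\deg\psi_C\le\deg\psi\quad\text{for each }\eta,\qquad\quad \#G_M\le\#E_C(\bbF_2)\cdot\deg\psi_C .
\end{equation}

\subsection{General portraits}\label{sec:steps}

A generic portrait is built from its core by a sequence of {\bf steps}, whose number we denote by $t$. Each step doubles $N$ and adjoins a coordinate $x$ with $x^2=y-c$, in one of three ways:
\begin{itemize}
\item $y=\frac14$, which adds the fixed points $\frac12\pm x$ and their negatives;
\item $y=-\frac34$, which adds the $2$-cycle $-\frac12\pm x$ and its negatives;
\item $y$ is a vertex of in-degree $0$, which adds a pair of {\bf leaves} $\pm x$.
\end{itemize}
If the portrait being extended is nonempty, then $-c$ is locally a square at each cusp, so the cusps split. Call a step {\bf removable} if it can be performed last. It then gives an involution $\sigma:x\mapsto-x$ of $X_1(\calP)$.

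\begin{lem}\label{lem:branch}
Consider a removable step that extends a nonempty portrait, and let $R$ be the number of fixed points of its involution. Then $\frac34N\le R\le N$. Suppose that $R<N$.
\begin{enumerate}
\item We have $t\ge4$, the step adds leaves $\pm x$ of preperiod $k\ge3$, and $R\ge(1-2^{1-k})N$.
\item If $k$ is the largest preperiod in $\calP$, then there are $s\ge2$ pairs of leaves of preperiod $k$ such that the product $\sigma_1\cdots\sigma_s$ of their involutions has a fixed point. If $s\ge3$, then $k\ge4$.
\end{enumerate}
\end{lem}

\begin{proof}
Fixed points are zeros of $x$, so $R\le N$. For a step of the first two kinds, the lower curve is unramified over $c=y$, so $R=N$.

Suppose the step adds leaves of preperiod $k$ and eventual period $n$, and let $P$ be a zero of $x$. The critical point of $f_{c(P)}$ is preperiodic, so there is no parabolic cycle. Hence the periodic vertices are unramified over $c$ at $P$, and take distinct values there.

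For any vertex $v$, the image of our curve in the $(c,v)$-plane is smooth \cite{Ga}. If $v$ has preperiod at least $2$, this plane curve is therefore a double cover of the one for $f_c(v)$, ramified exactly where $v=0$. Let $j(v)$ be the number of vertices of preperiod at least $2$ in the orbit of $v$ that vanish at $P$. Then $v$ generates the extension of $\bbC((c-c(P)))$ of degree $2^{j(v)}$. So $P$ is a fixed point, and is then a simple zero of $x$, if and only if $j(v)<j(x)$ for all $v\ne\pm x$.

Suppose $P$ is not fixed. Replacing $v$ by an iterate, we find $v\ne\pm x$ with $v(P)=0$ and $j(v)=j(x)$. The orbits of $v$ and $x$ take the same values at $P$, so they eventually merge. Thus $f_c^i(v)=-f_c^i(x)$ for some $i\ge1$, and this vertex vanishes at $P$. It follows that $0$ has period $n$ for $f_{c(P)}$.

Let $v'$ be any nonperiodic vertex vanishing at $P$. The vertex of preperiod $1$ in its orbit and its negative both take periodic values at $P$, so they vanish there. Hence $v'$ has preperiod $1+nj(v')$. In particular $v$ has preperiod $k$. The two vertices $\pm f_c^i(x)$ thus have the same preperiod, which must be at least $2$. So $k\ge2n+1$, and $\calP$ has at least $k$ pairs of preperiod at least $2$. If $k=3$, then $n=1$ and the fixed points require a further step. In all cases $t\ge4$.

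On its own plane curve, $x$ has $2^{k-2}D_1(n)$ simple zeros, with distinct values of $c$. At most $D_1(n)/2$ values of $c$ give $0$ period $n$. This proves (a).

For (b), take $P$ as above. By maximality of $k$, the vertices at which $j$ is largest are the vertices of preperiod $k$ that vanish at $P$. They form $s\ge2$ pairs of leaves. The involution of the completed function field at $P$ over $\bbC((c-c(P)))$ negates them and fixes all other vertices, so $\sigma_1\cdots\sigma_s$ fixes $P$. Their orbits all pass through one vertex of preperiod $1$, so $s\le2$ if $k=3$.
\end{proof}

\section{Tools for points of low degree}\label{sec:tools}

\subsection{Background}

For a smooth, projective, geometrically irreducible curve $X/\bbQ$, let $\mu(X)$ be the least $d$ such that $X$ has infinitely many points of degree $d$. If $X$ covers $Y$, then $\mu(X)\ge\mu(Y)$. Any nonconstant map over $\bbQ$ from $X$ to $\bbP^1$, or to an elliptic curve of positive rank, has degree at least $\mu(X)$.

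\begin{thm}[{\cite[Theorems 1.2 and 1.3]{KV}}]\label{thm:KV}
Let $X$ have genus $g$, and put $d=\mu(X)$ and $m=\lceil d/2\rceil-1$. If $d=2$, then $X$ is a double cover of $\bbP^1$ or of an elliptic curve. In general, either there is a cover $\pi:X\to Y$ of degree at least $2$ with $d=\mu(Y)\deg\pi$, or
\[
g\le\max\big\{\tfrac12d(d-1)+1,\ 3m(m-1)+m(3d-1-6m)\big\}.
\]
\end{thm}

\begin{thm}[Vojta, Song--Tucker \cite{ST}; see {\cite[Corollary 1]{Le}}]\label{thm:ST}
Let $\pi:X\to Y$ be a cover over $\bbQ$ whose ramification divisor has degree greater than $2d\deg\pi$. Then only finitely many points $P$ of degree at most $d$ satisfy $\bbQ(P)=\bbQ(\pi(P))$.
\end{thm}

We also use the Castelnuovo--Severi inequality: if two maps of degrees $d_1,d_2$ to curves of genera $g_1,g_2$ generate the function field of $X$, then $g\le d_1g_1+d_2g_2+(d_1-1)(d_2-1)$.

On maps from $X$ to an elliptic curve, the degree is a quadratic form that vanishes exactly on the constants. Let $\sigma$ be an automorphism of $X$ with $R$ fixed points. If a function $h$, or a map $\psi$ to an elliptic curve, is not $\sigma$-invariant, then respectively
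\begin{equation}\label{eq:fix}
R\le2\deg h,\qquad R\le\deg(\psi-\psi\sigma)=4\deg\psi-\deg(\psi+\psi\sigma).
\end{equation}

\begin{cor}\label{cor:KV}
The curve $X$ has a map of degree $\mu(X)$ over $\bbQ$ to a curve of genus at most $1$ in each of the following cases:
\begin{enumerate}
\item $\mu(X)\le4$ and $g\ge8$;
\item $\mu(X)\le8$, $g\ge34$, and $\bbQ(X)$ is generated by functions of degree less than $g-13$.
\end{enumerate}
\end{cor}

\begin{proof}
The genus bound in Theorem~\ref{thm:KV} is at most $7$ for $d\le4$ and at most $33$ for $d\le8$, so we get a cover $\pi:X\to Y$. We are done if $\mu(Y)\le2$, which proves (a). In (b) we are also done if $g(Y)\ge8$, by (a). Otherwise $\deg\pi=2$ and $g(Y)\le7$. The covering involution then has at least $2g-26$ fixed points, and by \eqref{eq:fix} it fixes a set of generators of $\bbQ(X)$, which is absurd.
\end{proof}

\subsection{General lemmas}

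The first lemma is due to Abramovich--Harris \cite{AH} and Kadets--Vogt \cite[\S3]{KV}. We include a proof of the form that we need.

\begin{lem}\label{lem:AH}
Let $e=\mu(X)$. Either $X$ has a map of degree $e$ to an elliptic curve of positive rank, or there are infinitely many closed points $P$ of degree $e$ such that $|2P|$ is base point free of dimension at least $2$.
\end{lem}

\begin{proof}
If $h^0(P)\ge2$, then $|P|$ is base point free because $P$ is irreducible, and $|2P|$ is as required. So assume that almost all $P$ have $h^0(P)=1$. By Faltings \cite{Fal}, the classes of some of these are dense in a translate $A$ of a nonzero abelian subvariety of the Jacobian. A general $a\in A$ contains a unique effective divisor $D_a$, and no point lies on all the $D_a$. For $P$ in $A$, the system $|2P|$ contains every $D_a+D_{2P-a}$. It is therefore base point free, of dimension at least $\dim A$.

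If the second alternative fails, then $A$ is an elliptic curve of positive rank, the family $D_a$ extends to all of $A$, and $|2P|$ is a pencil for infinitely many $P$. Suppose that $D_a\ne D_b$ have a common point. Then $D_a+D_{2P-a}=D_b+D_{2P-b}$ for these $P$. A point with greater multiplicity in $D_a$ than in $D_b$ would lie on infinitely many $D_{2P-b}$, which is impossible. So the $D_a$ are disjoint, and they are the fibers of a morphism $X\to A$.
\end{proof}

\begin{lem}\label{lem:double}
Let $X\to Y$ be a double cover over $\bbQ$ whose involution $\sigma$ has $R$ fixed points. Suppose that $\mu(X)\le d<2\mu(Y)$ and $R\ge3d$. Then $X$ has a nonconstant map $\psi$ of degree at most $d$ to an elliptic curve of positive rank. For every such map, $\psi+\psi\sigma$ is constant and $R\le4\deg\psi$.
\end{lem}

\begin{proof}
Suppose the second alternative of Lemma~\ref{lem:AH} holds. Since $d<2\mu(Y)$, we may choose $P\ne\sigma P$. The map $\phi$ given by $|2P|$ is then not $\sigma$-invariant. Sending $Q$ to the line through $\phi(Q)$ and $\phi(\sigma Q)$ defines a map from $Y$ to a Grassmannian, which is nonconstant because $\phi(X)$ is not a line. Its Pl\"ucker coordinates are sections of $2P+2\sigma P$ that vanish at the fixed points. So its degree on $Y$ is at most $(4d-R)/2\le d/2<\mu(Y)$, a contradiction.

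Hence $\psi$ exists. It cannot factor through $Y$, so \eqref{eq:fix} gives $R\le4\deg\psi$ and $\deg(\psi+\psi\sigma)\le d$. The map $\psi+\psi\sigma$ comes from a map on $Y$ of degree at most $d/2$, so it is constant.
\end{proof}

\section{Curves with finitely many points of low degree}\label{sec:finite}

We call a core {\bf small} if its degree is at most $96$. The small cores are listed below. The number $\theta\in[\frac16,\frac13)$ is chosen so that $\theta N$ is an integral power of $2$. Since each step doubles $N$, for every portrait with that core $\theta N$ is the largest such power less than $N/3$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccc}
\text{core}&\emptyset&(3)&(4)&(3,3)&(5)&(6)&(4,3)&(4,4)\\ \hline
N&1/2&3&6&9&15&27&36&48\\
\theta&1/4&1/6&1/6&2/9&4/15&8/27&2/9&1/6\\
\theta N&1/8&1/2&1&2&4&8&8&8
\end{array}
\]

\subsection{Periodic points}

The aim of this subsection is the following result.

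\begin{prop}\label{prop:cores}
The curve of a small core satisfies $\mu>\theta N$. The curve of any other core satisfies $\mu>16$.
\end{prop}

This is trivial for $\emptyset$ and $(3)$. It holds for $(4)$ by Faltings' theorem, and for $(3,3)$ because $X_1(3,3)$ has finitely many points of degree at most $2$ \cite{DK}. The other cores are treated in Lemmas~\ref{lem:5}, \ref{lem:6}, \ref{lem:7}, \ref{lem:4m}, and~\ref{lem:large}.

\subsubsection{The curves $X_1(5)$ and $X_1(6)$}

\begin{lem}\label{lem:5}
We have $\mu(X_1(5))>4$.
\end{lem}

\begin{proof}
Let $\psi$ be a nonconstant map to a curve of genus at most $1$. The reduction of $X_1(5)$ is $C=C_{M_5}$, with group of order $15$. A sum of two roots of unity of odd order is never $0$ or $1$, so $\#E_C(\bbF_2)\le3$ by \eqref{eq:L}. Then $\deg\psi\ge5$ by \eqref{eq:red}. Now apply Corollary~\ref{cor:KV}(a).
\end{proof}

\begin{lem}\label{lem:6}
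We have $\mu(X_1(6))>8$.
\end{lem}

\begin{proof}
The functions $x_0\pm x_1$ have degrees $14$ and $13$. By Corollary~\ref{cor:KV}(b), it suffices to exclude a nonconstant map $\psi:X_1(6)\to E$ over $\bbQ$ of degree at most $8$, with $g(E)\le1$.

Put $\pi=\lambda^2+\lambda+1$. The reduction has three components,
\[
C=C_{\pi^2},\qquad C'=C_{(\lambda+1)\pi^2},\qquad C''=C_{(\lambda+1)\pi}.
\]
The first two are isomorphic covers of the $\lambda$-line, with group $G\cong\bbZ/3\times(\bbZ/2)^2$. If $z=[\pi^2](\delta)$, then $[M_6](\delta)=z(z+\lambda+1)$, and $\lambda,z$ are \'etale coordinates near $\lambda=1$. So $C$ meets $C'\cup C''$ only in its twelve points above $\lambda=1$, and these are nodes joining $C$ to $C'$.

In the same way, $C''$ meets the reduction $C_\pi$ of $Z_3$ transversally where $\lambda=1$ and $\delta^3+\delta+1=0$. These points lift to three conjugate points of $Z_6\cap Z_3$ forming one $\rho$-orbit. The values of $c$ on $Z_6\cap Z_3$, at which a $3$-cycle has multiplier $-1$, are the roots of the irreducible cubic $64c^3+128c^2+72c+81$. Hence the nine points of $Z_6\cap Z_3$ are conjugate over $\bbQ$.

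The characters of $G$ are given by $(\chi(\lambda),\chi(\lambda+1))=(\pm\zeta,\pm\zeta^{-1})$ with $\zeta^3=1$. The conductor is $\pi^2$ unless both signs are $+$. Let $G_3=\langle(\lambda+1)^2\rangle$ be the subgroup of order $3$. Then $C/G_3$ has genus $3$. It has $14$ points over $\bbF_4$, namely four above each of $0,1,\infty$ and one above each root of $\pi$. So it is not hyperelliptic.

We now use Berkovich curves over $\bbC_2$; see \cite{BPR}. The three components give Galois-fixed points $\xi,\xi',\xi''$, with images $\eta,\eta',\eta''$ in $E^{\rm an}$. Directions at such a point correspond to points of its residue curve. The residue class of a smooth point of our model is an open disc, and that of a node is an open annulus. The space $E^{\rm an}$ is a tree unless $E$ is a Tate curve, in which case it contains exactly one circle.

\smallskip
\emph{Step 1: $\eta$ does not lie on a circle.} Suppose it does. Choose a coordinate on the geometric residue line at $\eta$ with its zero and pole at the two directions along the circle, and let $h$ be its pullback to $C$. A map from an open disc to a Tate curve lifts to a unit, which has constant absolute value. So $\dv h$ is supported on the twelve nodes. Frobenius preserves $\dv h$ up to sign, and acts on the nodes as $\lambda+1\in G$. Hence $\dv h$ is $G_3$-invariant. So is $h$, as we see by evaluating at a totally ramified point. Therefore $\deg h\ge3\cdot3$, contrary to \eqref{eq:red}.

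\smallskip
\emph{Step 2: $\eta=\eta'$.} Otherwise, by Step 1, some point separates $\eta$ from $\eta'$. The nodes give twelve paths from $\xi$ to $\xi'$ with disjoint interiors, so this point has at least twelve preimages. This is impossible. It follows that $\deg\psi_C+\deg\psi_{C'}\le\deg\psi\le8$.

\smallskip
\emph{Step 3: $E_C$ has genus $1$.} Suppose that $E_C=\bbP^1$. By \eqref{eq:red} both degrees equal $4$. So $\psi^{-1}(\eta)=\{\xi,\xi'\}$, and the only points of $C$ and $C'$ that map to $\bbP^1(\bbF_2)$ are the points at infinity. The point $\eta''\neq\eta$ determines an $\bbF_2$-rational direction at $\eta$. Follow a path from $\xi''$, inside the connected set $|\lambda|\le1$, until it first meets $\{\xi,\xi'\}$. It arrives along a direction that maps to this rational direction but is not at infinity, a contradiction.

\smallskip
\emph{Step 4.} Thus $E$ is an elliptic curve with good reduction $\bar E=E_C$. The characters that occur in $\psi_C$ satisfy \eqref{eq:L}. If they are all trivial on $\tau\in G$, then $\psi_C-\psi_C\tau$ is constant, and it is zero because $G$ has a fixed point.

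If $\#\bar E(\bbF_2)\ne5$, these characters have $\zeta=1$. Then $\psi_C$ factors through $C/G_3$ and has degree at least $6$. If $\#\bar E(\bbF_2)=5$, they are $(-\zeta,-\zeta^{-1})$ with $\zeta\ne1$. Then $\psi_C$ factors through the genus $3$ curve $C/\langle\lambda(\lambda+1)\rangle$ and has degree at least $4$, and $\psi_C+\psi_C\rho^3$ is constant. The same holds for $C'$.

So the second case occurs, both degrees are $4$, and $\deg\psi=8$. The map $\psi-\psi\rho^3$ reduces to maps of degree $16$ on $C$ and on $C'$, so its degree is at least $32$. By the identity in \eqref{eq:fix}, $\psi+\psi\rho^3$ is a constant $a\in E(\bbQ)$.

The fixed points of $\rho^3$ are the nine points of $Z_6\cap Z_3$, the two points of $Z_6\cap Z_1$, and some cusps. They map to the four solutions of $2Q=a$. The nine conjugate points cannot lie in one fiber, so they map onto a Galois orbit of size $3$. The other fixed points have degree at most $2$, so the fiber over such a cubic point $Q$ contains exactly three fixed points. Each has odd multiplicity, and the rest of the fiber is paired by $\rho^3$. Hence $\deg\psi$ is odd, a contradiction.
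\end{proof}

\subsubsection{The curves $X_1(n)$ with $n\ge7$}

Let $S(a)$ be the largest number of edges spanned by $a$ vertices of a hypercube. By \cite{Ha}, it is the total number of ones in the binary expansions of $0,\dots,a-1$. It satisfies $S(a)\le\frac12a\log_2a$ and $S(a+b)\ge S(a)+S(b)+\min(a,b)$.

\begin{lem}\label{lem:cube}
Suppose that $X_1(n)$ has a base point free linear system over $\bbQ$ of dimension $r\in\{1,2\}$ and degree $e\le2N/3$. Then there are positive integers $a_0,\dots,a_r$ with sum $N$, one of which lies in $[N/3,2N/3]$, such that
\[
e\ge g-1+N-\sum_iS(a_i).
\]
\end{lem}

\begin{proof}
Let $V\subset H^0(M)$ define the system. Choose $v,v'\in V$ with no common zero and with $v$ nonzero at the cusps. The function $h=v'/v$ takes no value at more than $2N/3$ cusps. So there is a smallest disc in $\bbQ_2$ containing the values at more than $2N/3$ cusps, and one of its two halves contains between $N/3$ and $2N/3$ of them. After changing $v'$, we may assume that this half is $\bbZ_2$. Let $U$ be the set of cusps at which $h\in\bbZ_2$.

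Trivialize $M$ by $v$ on $U$ and by $v'$ on $\Omega\smallsetminus U$. Since $e<N$, this embeds $V$ in $\bbQ^\Omega$. The $2$-integral elements reduce to a subspace $\bar V\subset\bbF_2^\Omega$ of dimension $r+1$. In it, $\bar v$ is the indicator function of $U$, and $\bar v'=1$ off $U$.

We claim that there are nonempty sets $U_0,\dots,U_r$, refining the partition $\{U,\Omega\smallsetminus U\}$, and $2$-integral $v_i\in V$, such that $\bar v_i$ is $1$ on $U_i$ and $0$ on $U_l$ for $l<i$. For $r=1$ take $U_1=U$. For $r=2$, split $\Omega\smallsetminus U$ by an element of $\bar V$ that is nonconstant on it, if there is one. Otherwise split $U$ by an element that vanishes off $U$ and is nonconstant on $U$. Put $a_i=\#U_i$.

The functions $b_l=(x_0-x_l)/(2x_0)$ embed $\Omega$ in $\{0,1\}^{n-1}$. Let $B_i$ be the set of standard monomials of $U_i\subset\bbF_2^{n-1}$ for a graded monomial order. These form a basis of the functions on $U_i$. They are squarefree and closed under division, so the sum of their degrees is the number of edges they span in the hypercube. It is therefore at most $S(a_i)$.

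For each $j\ge0$, consider the sections $v_i\,x_0^j\,m(b)$ of $M(j\Omega)$, with $m\in B_i$ and $\deg m\le j$. They are linearly independent modulo $H^0(M((j-1)\Omega))$, because their values on $\Omega$ are independent modulo $2$. Summing over $j\le J$ for large $J$ gives
\[
e+JN+1-g=h^0(M(J\Omega))\ge(J+1)N-\sum_iS(a_i).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:7}
We have $\mu(X_1(n))>16$ for all $n\ge7$.
\end{lem}

\begin{proof}
Suppose not. For $n\ge8$, Lemma~\ref{lem:AH} gives a base point free pencil of degree $e\le32$. The binary entropy of $1/3$ exceeds $0.9$, and $\log_2N\le n-1$. So Lemma~\ref{lem:cube} and \eqref{eq:genus} give $e\ge0.45N-I_n/2$. For $n=8$ this is $54-16>32$. For $n\ge9$, put $\nu=2^{n-1}-N$. Then $\nu\le2^{\lfloor n/2\rfloor}$ and $I_n\le n\nu$, so
\[
e\ge0.45\cdot2^{n-1}-(0.45+n/2)\,2^{\lfloor n/2\rfloor}\ge36 .
\]

Now let $n=7$, so that $g-1+N=186$. For $21\le a\le42$, the sum $S(a)+S(63-a)$ is $155$ if $a\in\{31,32\}$, and is at most $152$ otherwise. Splitting a part of size $31$ or $32$ lowers the sum by at least $2$. So a base point free net has degree at least $33$. By Lemma~\ref{lem:AH}, there is a map $\psi$ of degree at most $16$ to an elliptic curve.

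The polynomial $M_7$ is a product of two cubic primes, and $C=C_{M_7}$ has group $(\bbZ/7)^2$. Modulo $1-\zeta_7$ every character is trivial, so each $L(\chi,T)$ divides $(1-T^3)^2/(1-2T)$. Thus all Frobenius eigenvalues of $C$ reduce to $1$, $2$, or $4$ in characteristic $7$. If $E_C$ is elliptic, its two eigenvalues have product $2$, so $\#E_C(\bbF_2)\equiv0$ or $2\pmod 7$. As $\#E_C(\bbF_2)\le5$, it equals $2$. In every case $\#E_C(\bbF_2)\le3$, and \eqref{eq:red} gives $\deg\psi\ge49/3>16$.
\end{proof}

\subsubsection{Curves with several marked cycles}

All ramification counts below are read off from \S\ref{sec:dyn}.

\begin{lem}\label{lem:4m}
We have $\mu(X_1(4,m))>8$ for $m\in\{3,4\}$.
\end{lem}

\begin{proof}
Let $X=X_1(4,m)$, let $\rho$ rotate the second cycle, and put $Y=X/\langle\rho\rangle$. Then $Y\to X_1(4)$ is a double cover with $12$ branch points, so $g(Y)=9$. By Castelnuovo--Severi, $Y$ has no map of degree at most $2$ onto a curve of genus at most $1$. For $m=3$, the rotation $\rho$ has $24$ fixed points. For $m=4$, it has $16$, and $\rho^2$ has $32$. So $X\to Y$ has ramification degree $16m$, and $g(X)=16m+1$.

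The functions $v\pm f_c(v)$, for periodic $v$, have degree at most $24$. By Corollary~\ref{cor:KV}(b), it suffices to exclude a nonconstant map $\psi:X\to E$ over $\bbQ$ of degree $e\le8$, with $g(E)\le1$.

We may assume that no nontrivial power of $\rho$ fixes $\psi$. For $m=3$ this follows from the property of $Y$ just noted. For $m=4$ we may exchange the cycles, so we need only exclude that both half-turns fix $\psi$. Their product has no fixed point, since two $4$-cycles never collapse together and only one cyclic word is negated by a half-turn. So the quotient $W$ of $X$ by both has genus $9$. The function $x_0+x_2$ has degree $2$ on $X_1(4)$, so its two copies have degree $4$ on $W$ and generate $\bbQ(W)$. By Castelnuovo--Severi both would factor through $W\to E$, which is absurd.

By \eqref{eq:fix}, $E$ is elliptic. For $m=3$ we have
\[
9e=3\deg(\psi-\psi\rho)+\deg(\psi+\psi\rho+\psi\rho^2),\qquad\deg(\psi-\psi\rho)\ge24.
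\]
So $e=8$ and $\psi+\psi\rho+\psi\rho^2$ is constant. For $m=4$, \eqref{eq:fix} shows that $e=8$ and $\psi+\psi\rho^2$ is constant; then $\deg(\psi-\psi\rho)=16$. In both cases the zeros of $\psi-\psi\rho^i$, for $0<i<m$, are exactly the fixed points of $\rho^i$, and they are simple. The Gram determinant of $\psi,\psi\rho$ is $16m$.

Let $X'$ be the normalization of the image of $(\psi,\psi\rho):X\to E^2$, and let $k\mid8$ be the degree of $X\to X'$. The image has self-intersection $32m/k^2$. The group $\langle\rho\rangle$ acts faithfully on $X'$; call the quotient $Y'$. By the description of the zeros, $X'\to Y'$ has ramification degree $16m/k$. Adjunction and Riemann--Hurwitz give
\[
2g(Y')-2\le32/k^2-16/k .
\]

If $k=1$, the image has arithmetic genus $g(X)$ and is smooth. But the $24$ or $16$ fixed points of $\rho$ map to at most $9$ or $4$ points of $E^2$. If $k=2$, then $Y$ is a double cover of a curve of genus at most $1$. If $k=8$, the image is a graph and has self-intersection $0$. All three are impossible.

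If $k=4$, then $Y'$ is rational. By \eqref{eq:fix}, the degree $4$ map $Y\to Y'$ factors through $X_1(4)$. Since $\bbC(X)=\bbC(X')\bbC(Y)$, the cover $X\to X_1(4)$ is then Galois. This is false: where an unmarked $m$-cycle collapses, the fiber has both ramified and unramified points.
\end{proof}

\begin{lem}\label{lem:large}
If a core is not small and has no cycle longer than $6$, then its curve has $\mu>16$.
\end{lem}

\begin{proof}
Such a core contains $(5,3)$, $(5,4)$, $(5,5)$, or a core in the first row below. The table describes the map that forgets the last cycle.
\[
\begin{array}{c|ccccccc}
\text{core}&(6,3)&(6,4)&(6,5)&(6,6)&(4,3,3)&(4,4,3)&(4,4,4)\\ \hline
\text{degree}&6&12&30&48&3&6&4\\
\text{ramification}&378&1080&3834&\ge5040&144&672&256
\end{array}
\]
In each column the ramification exceeds $32$ times the degree. By Theorem~\ref{thm:ST}, almost all points of degree at most $16$ map to points of degree at most $8$. There are finitely many of those, by Lemmas~\ref{lem:6} and~\ref{lem:4m}.

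In the remaining cases we apply Theorem~\ref{thm:ST} twice, each time discarding finitely many points, and then use Lemma~\ref{lem:5}. Let $X$ be the curve and let $\rho$ rotate the second cycle.

For $(5,3)$, the cyclic cubic cover $X\to X/\langle\rho\rangle$ has ramification $120>96$, so points of degree at most $16$ map to points of degree at most $5$. The double cover $X/\langle\rho\rangle\to X_1(5)$ has ramification $30>20$, so these map to points of degree at most $2$.

For $(5,4)$, the double covers $X\to X/\langle\rho^2\rangle\to X/\langle\rho\rangle$ have ramification $120>64$ and $60>32$. So we reach points of degree at most $4$ on a cover of $X_1(5)$.

For $(5,5)$, the map to $X_1(5)$ has degree $25$ and ramification at least $11\cdot20\cdot5>800$. So almost every $P$ of degree at most $16$ has image $Q$ with $5\le\deg Q\le8$ and $[\bbQ(P):\bbQ(Q)]\in\{2,3\}$. The conjugates of the second marked point over $\bbQ(Q)$ lie in distinct cycles, since a nontrivial rotation has order $5$. Hence some pair among the five cycles not marked by $Q$ is defined over $\bbQ(Q)$. Such pairs form a geometrically irreducible cover of $X_1(5)$ of degree $10$, with ramification $11\cdot20\cdot3>160$. By Theorem~\ref{thm:ST} there are only finitely many $Q$.
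\end{proof}

\subsection{Curves attached to general portraits}

\begin{prop}\label{prop:general}
Let $\calP$ be obtained from a small core in $t$ steps. Assume that $t\le2$ if the core is $(5)$, and that $t\le1$ if it is $(6)$. Then $\mu(X_1(\calP))>\theta N$.
\end{prop}

The proof requires one more lemma. If the core is $\emptyset$ or $(5)$, we take as coordinates $x_i$ on $X_1(\calP)$ the periodic vertices of the core and the coordinates of the steps. They satisfy $x_i^2+c=y_i$, where $y_i$ is a constant for at most two indices, and otherwise $y_i=\pm x_j+\text{constant}$. In the latter case we call $i$ a \emph{child} of $j$. Each index has at most two children, and none is its own child or grandchild.

\begin{lem}\label{lem:quadrics}
Suppose that $\calP$ has core $\emptyset$ or $(5)$, and that a four-dimensional space $V$ of linear forms over $\bbQ$ maps $X_1(\calP)$ onto a smooth intersection of two quadrics $E\subset\bbP^3$. Then $E$ has rank $0$.
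\end{lem}

\begin{proof}
The sign vectors of the cusps fill more than three quarters of the cube, so the functions $1,c,x_i,x_ix_j$ $(i<j)$ are linearly independent. Hence, with homogenizing variable $z$, the quadratic relations among the coordinates are
\[
Q_a=\sum_ia_i(x_i^2-zy_i),\qquad\sum_ia_i=0 .
\]
The quadrics through $E$ give a two-dimensional space of vectors $a$. Let $I$ be the union of their supports. As $E$ is not a cone, $V$ is spanned by the partial derivatives of these $Q_a$. Setting $z=0$ shows that $\#I\in\{3,4\}$.

Suppose that $\#I=3$. If some $i\in I$ were a child of $j\notin I$, then $V$ would contain $z$, the three $x_i$, and a form involving $x_j$, which is too many. So $I$ is the set of coordinates of a subportrait with empty core and three steps, and $V$ is spanned by $z$ and these coordinates. Thus $E$ is the curve of that subportrait. The six such portraits are 8(1,1)a/b, 8(2)a/b, and 10(2,1,1)a/b in the notation of \cite{DG}, and their curves have rank $0$ \cite{Po}.

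Suppose that $\#I=4$. Then $V$ has a basis $x_i-b_iz$ $(i\in I)$, and $Q_a=\sum a_i(x_i-b_iz)^2$. Put $L_i=y_i-2b_ix_i+b_i^2=(x_i-b_i)^2+c$. These four linear forms are distinct and satisfy $\sum a_iL_i=0$, so they are four points on an affine line. A variable that occurs in one of them therefore occurs in at least three. Now $x_j$ can occur only in $L_j$ and in the $L_i$ with $i$ a child of $j$. So if $x_j$ occurs, then $I$ contains $j$ and two children of $j$.

Some $x_j$ occurs, because at most two $y_i$ are constant. A second variable would force $\#I\ge5$. Hence $y_j$ is constant, and the fourth form equals the other constant. If $y_j=\frac14$, the line through the two children is $-\frac12+\bbQ x_j$, while the fourth form is $-\frac34$. If $y_j=-\frac34$, the line is $\frac12+\bbQ x_j$, while the fourth form is $\frac14$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
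We use induction on $t$. The case $t=0$ is Proposition~\ref{prop:cores}, and for the empty core the cases $t\le2$ are trivial. Let $X=X_1(\calP)$ and $d=\theta N$, and suppose that $\mu(X)\le d$.

Either $\theta\le\frac14$ or $t\le2$, so Lemma~\ref{lem:branch} gives $R\ge3d$ for every removable step. By induction and Lemma~\ref{lem:double}, there is a map $\psi:X\to E$ of degree $e\le d$ to an elliptic curve of positive rank. Moreover, the involution of every removable step acts on $E$ as a reflection $Q\mapsto a-Q$.

\smallskip
\emph{Step 1: some removable step has $R=N$.} Suppose not. Then $t\ge4$ and $\theta\le\frac14$. Apply Lemma~\ref{lem:branch}(b) to a pair of leaves of largest preperiod $k$. The commuting involutions $\sigma_1,\dots,\sigma_s$ have disjoint fixed sets, since stabilizers of points are cyclic. If two of them gave the same reflection, at least $\frac32N$ points would lie in four fibers of $\psi$, whereas $4e\le N$. So for $i\ne j$ the product $\sigma_i\sigma_j$ acts on $E$ as a nonzero translation, and it has no fixed point on $X$. Hence $s\ge3$ and $k\ge4$.

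The group $H=\langle\sigma_1,\sigma_2,\sigma_3\rangle$ acts faithfully on $E$. So $\psi$ induces a map $u:Y_0\to\bbP^1=E/H$ of degree $e$, where $Y_0=X/H$ is the curve of a subportrait with $N_0=N/8$ cusps. Let $x_i^2=y_i-c$ be the three steps. By Lemma~\ref{lem:branch}(a), the fixed points of $\sigma_i$ map to at least $\frac74N_0$ points of $Y_0$. These are zeros of $y_i-c$, and they lie in one fiber $u=e_i$. We may take the three distinct values $e_i$ to be finite. Each $y_i-c$ has pole divisor $2\Omega$ on $Y_0$, so for $i=1,2$ the function
\[
h_i=\frac{(u-e_i)(y_3-c)}{(u-e_3)(y_i-c)}
\]
has degree at most $(e-\frac74N_0)+\frac14N_0\le(8\theta-\frac32)N_0\le2\theta N_0$.

The cover $E\to E/H$ has four branch points, so $(u-e_i)/(u-e_3)$ has a square root in $\bbC(E)$. The group $H$ acts on this root by the same character as on $x_i/x_3$. So $h_i$ is a constant times a square in $\bbQ(Y_0)$. Since $\mu(Y_0)>\theta N_0$, it is constant.

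The three functions $y_i-c$ are therefore linearly dependent: $\sum a_i=0$ and $\sum a_iy_i=0$ for some $a\ne0$. But the $y_i$ are distinct, each is plus or minus the coordinate of a step, and those coordinates are linearly independent. This is a contradiction.

\smallskip
\emph{Step 2: a linear system on the quotient.} Fix a removable step $x^2=y-c$ with $R=N$, and let $Y$ be the quotient of $X$. From now on $\Omega$ refers to $Y$. Since $N\le4e$, we have $\theta\ge\frac14$, so the core is $\emptyset$, $(5)$, or $(6)$.

Write $E$ as $v^2=q(u_0,u_1)$, where $q$ is a squarefree binary quartic and the reflection is $v\mapsto-v$. Then $u_0,u_1$ become sections, with no common zero, of a line bundle of degree $e$ on $Y$. Putting $w=v/x$, we get $q(u_0,u_1)=(y-c)w^2$ on $Y$. As $\dv(y-c)=B-2\Omega$ with $B$ reduced, there is an effective divisor $\Delta$ over $\bbQ$ with
\[
\dv w=\Omega+\Delta,\qquad\dv q(u_0,u_1)=B+2\Delta,\qquad\deg\Delta=2e-N/2 .
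\]
The functions $u_iu_j/w$ span a base point free subsystem of $|\Omega+\Delta|$.

\smallskip
\emph{Step 3: the cores $\emptyset$ and $(5)$.} We first make an observation about any step $X'\to X''$ that extends a nonempty portrait. Let it have coordinate $x'$ and involution $\sigma'$ with $R'$ fixed points, and let $\Omega'$ be the cusp divisor of $X'$, of degree $N'$. Suppose that $h=a+bx'\in L(\Omega'+\Delta')$, with $a,b\in\bbQ(X'')$ and $\Delta'\ge0$. Then $b=(h-h\sigma')/2x'$ has poles on $X'$ bounded by $\Delta'+\sigma'\Delta'$ plus the zeros of $x'$. At a fixed point, $x'$ has odd order and $b$ has even order. Hence
\begin{equation}\label{eq:b}
\deg b\le\deg\Delta'+\tfrac12(N'-R')\quad\text{on }X''.
\end{equation}
For $\Delta'=0$ and the steps leading to $Y$, this is at most $N'/8<\mu(X'')$, so $b$ is constant. Starting from $\bbP^1$ or from Lemma~\ref{lem:56}(a), we see that $L(\Omega)$ consists of linear forms.

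We claim that $\Delta=0$. For the empty core this follows from $e\le N/4$. On $X_1(5)$, Lemma~\ref{lem:56}(c) and Riemann--Roch show that $L(\Omega+Q)=L(\Omega)$ for every point $Q$. If the core is $(5)$ and $t=1$, then $\deg\Delta\le1$, so $L(\Omega+\Delta)=L(\Omega)$. If $t=2$, then $\deg\Delta\le2$, and we apply \eqref{eq:b} to $Y\to X_1(5)$. For $h\in L(\Omega+\Delta)$ it shows that $b$ is constant. Then $a$ has at most one pole on $X_1(5)$ beyond the cusp divisor, and hence none. Again $L(\Omega+\Delta)=L(\Omega)$. Since $|\Omega+\Delta|$ is base point free, the claim follows.

Thus $x$ and the $u_iu_j/w$ are four linear forms that map $X$ onto $E$, embedded by $(v:u_0^2:u_0u_1:u_1^2)$. This contradicts Lemma~\ref{lem:quadrics}.

\smallskip
\emph{Step 4: the core $(6)$.} Now $Y=Z_6\subset\bbP^6$ and $\deg\Delta\in\{1,3,5\}$. Let $Q$ be a point of $\Delta$. As $Q$ is not a base point of $|\Omega+\Delta|$, Riemann--Roch shows that a section of $K-\Omega$ vanishing on $\Delta-Q$ vanishes on $\Delta$. Since $|K-2\Omega|$ is base point free, it follows that
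\begin{equation}\label{eq:CB}
\text{every hyperplane containing $\Delta-Q$ contains $\Delta$.}
\end{equation}

No subscheme of $\Delta$ of length $3$ is collinear. Indeed, the line would lie in $Z$, which is cut out by quadrics, so it would be $Z_2$. Then $\Delta$ would consist of the four conjugate points of $Y\cap Z_2$ and a rational point off that line, contrary to \eqref{eq:CB}. So \eqref{eq:CB} forces $\deg\Delta=5$. Also $\Delta$ is not coplanar, for it would then lie on a smooth conic, and that conic would lie in $Z$.

Thus $\Delta$ imposes at least four conditions on $|K-\Omega|$, and $L(\Omega)$ has codimension at most $1$ in $L(\Omega+\Delta)$. So two independent quadratic forms in $u_0,u_1$ vanish on $\Delta$. They have a common linear factor, which we may take to be $u_0$. Then $\Delta\le\dv u_0$, and $q=u_0q_3$ for a squarefree cubic $q_3$ prime to $u_0$. By Lemma~\ref{lem:56}(a), $\ell_0=u_0^2/w$ and $\ell_1=u_0u_1/w$ are linear forms. Their common zeros on $Y$ lie in $B\cup\Delta$, and
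\[
F=q_3(\ell_0,\ell_1)-(y-c)\ell_0
\]
vanishes on $Y$.

We show that $F$ vanishes on all of $Z$. The affine coordinate ring of $Z$ has basis $c^j\prod_{i\in I}x_i$; give this element weight $2j+\#I$. By Lemma~\ref{lem:56}(b), the weight $3$ part of $F$ is $\kappa(x_0+x_3)(x_1+x_4)(x_2+x_5)$ for some $\kappa$. Let $a_i\in\bbQ^2$ be the coefficient of $x_i$ in $(\ell_0,\ell_1)$, and let $\langle\,,\,,\rangle$ be the symmetric trilinear form of $q_3$. For distinct $i,j,k$, we have $6\langle a_i,a_j,a_k\rangle=\kappa$ if they are distinct modulo $3$, and $\langle a_i,a_j,a_k\rangle=0$ otherwise.

Suppose that $\kappa\ne0$. For $i,j,k$ distinct modulo $3$, comparing $\langle a_{j+3},a_i,a_k\rangle$ with $\langle a_{j+3},a_j,a_k\rangle$ shows that $a_i,a_j$ are independent. Hence $\langle a_i,a_{i+3},\cdot\,\rangle=0$ for each $i$. Since $q_3$ is squarefree, the kernel of the contraction $\operatorname{Sym}^2\bbQ^2\to(\bbQ^2)^*$ is a line. So $a_0a_3$ and $a_1a_4$ are proportional, which contradicts unique factorization. Therefore $\kappa=0$ and $F$ has weight at most $2$. As $F$ vanishes on $Y$, and more than three quarters of the words are primitive, $F=0$.

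Finally, take $k=3$ if $y=-\frac34$, and $k=2$ otherwise. The double cover $x^2=y-c$ of $Z_k$ is a smooth conic for $k=2$. For $k=3$ it is the classical modular curve $X_1(13)$ \cite{Po}, whose Jacobian has rank $0$ \cite{MT}. Neither has a nonconstant map over $\bbQ$ to $E$. If $\ell_0$ were nonzero on $Z_k$, the identity $(x/\ell_0)^2=q_3(1,\ell_1/\ell_0)$ would give such a map. So $\ell_0$ vanishes on $Z_k$, and then so does $\ell_1$.

The points of $Y\cap Z_k$ carry a parabolic $k$-cycle, so they are not in $B$. Hence they all lie in $\Delta$. But $\Delta$ contains neither four collinear points nor nine points. This contradiction completes the proof.
\end{proof}

\section{Curves with infinitely many points of low degree}\label{sec:infinite}

\begin{lem}\label{lem:upper}
If $\calP$ has a small core, then $X_1(\calP)$ has a function over $\bbQ$ of degree $\max(1,2\theta N)$.
\end{lem}

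\begin{proof}
Pulling back along a step doubles both $N$ and the degree of a function. For the empty core and $t\le2$, the curve is a line or a conic with a rational point, and this settles that core.

It remains to treat the nonempty cores themselves. The degree of a linear form is the number of cusps at which its leading coefficient is nonzero. Counting primitive words gives the following degrees, where a prime refers to a second cycle.
\[
\begin{array}{c|ccccc}
\text{core}&(3)&(4)&(3,3)&(5)&(6)\\ \hline
\text{function}&x_0+x_1&x_0+x_2&x_0+x_0'&x_0-x_1&x_0+x_1+x_2+x_4\\
\text{degree}&1&2&4&8&16
\end{array}
\]
For example, $s_0+s_1+s_2+s_4$ vanishes on $24$ words, of which $22$ are primitive, so the last degree is $27-11$. On $X_1(4,4)$ the function $x_0+x_2$ has degree $16$.

On $X_1(4,3)$ we have $(x_0+x_2)(x_1+x_3)=-1$ and $\prod_i(x_i'+x_{i+1}')=1$. So $x_0+x_2$ and $x_0'+x_1'$ have all their zeros and poles at cusps, and each pair of orders in $\{-1,0,1\}^2$ occurs at four cusps. Their product has degree $4(2+1+1)=16$.
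\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
If the core is not small, then $d\le16$ and $\deg\calP>6d$, and Proposition~\ref{prop:cores} applies. So assume that the core is small. If $\deg\calP\le6d$, then $\max(1,2\theta N)$ divides $d$, and a power of the function in Lemma~\ref{lem:upper} has degree $d$.

If $\deg\calP>6d$, then $d\le\theta N$. Proposition~\ref{prop:general} gives $\mu>d$, unless the core is $(5)$ with $t>2$ or $(6)$ with $t>1$. In those cases $d\le16$, and the proposition applies to a subportrait with $\theta N=16$.
\end{proof}

\section{Realizing the portraits}\label{sec:real}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:all}]
By \cite[Lemma 2.4]{DG}, only finitely many $c$ of bounded degree have a non-generic portrait over some number field. So (b) implies that $\calP$ is generic and that $\mu(X_1(\calP))\le d$. Theorem~\ref{thm:curves} then gives (c). Clearly (a) implies (b).

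Assume (c). We follow the proof of \cite[Proposition 6.1]{DG}. Let $h$ be a function of degree $d$ on $X=X_1(\calP)$. Then $c$ satisfies a monic equation over $\bbQ(h)$. Choose two primes $p,p'$ and a residue class modulo $pp'$ such that the coefficients of this equation are integral at $p$ and $p'$ whenever $h$ is an integer $m$ in that class. If $h(P)=m$, then $f_{c(P)}$ has good reduction above $p$ and $p'$. So its cycles over $\bbQ(P)$ have length less than $(pp')^{2d}$ \cite[Corollary 2.26]{Si}.

There are finitely many minimal generic extensions $\calP\subsetneq\calP'$ whose cycles obey this bound, and each map $X_1(\calP')\to X$ has degree at least $2$. By Hilbert irreducibility, for infinitely many $m$ in the class, the fibers above $m$ in $X$ and in all the $X_1(\calP')$ are irreducible. Then $K=\bbQ(P)$ has degree $d$, and $P$ lifts to no $K$-point of any $X_1(\calP')$. After discarding finitely many $m$, the portrait $G(f_{c(P)},K)$ is generic and contains $\calP$. It must therefore equal $\calP$. This proves (a). The counts are made in Appendix~\ref{app}.
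\end{proof}

We have not been able to settle the following.

\begin{ques}
Is $\deg\calP\le6d$ for every $d$ and every $\calP\in\Gamma(d)$?
\end{ques}

The constant could not be lowered, since a portrait containing a $3$-cycle occurs infinitely often in degree $\frac16\deg\calP$. For $d=32$, our arguments already fail to decide the curves $X_1(8)$ and $X_1(4,3,3)$.

\appendix

\section{Counting the portraits}\label{app}

We count portraits by their number of steps. The trees that can lie above a vertex of preperiod $1$ have the Wedderburn--Etherington generating function
\[
A(T)=1+\tfrac T2\big(A(T)^2+A(T^2)\big)=1+T+T^2+2T^3+3T^4+6T^5+11T^6+\cdots.
\]
The part of a portrait with eventual period $1$ is either empty, or consists of one step and an unordered pair of trees. So it is also counted by $A$, as is the part with eventual period $2$. A component with a cycle of length $n\ge3$ is counted by $A_n(T)=\frac1n\sum_{k\mid n}\varphi(k)A(T^k)^{n/k}$. The generating functions for the cores $\emptyset$, $(n)$, and $(3,3)$ are therefore $A^2$, $A^2A_n$, and $\frac12A^2\big(A_3(T)^2+A_3(T^2)\big)$. The table gives the number of portraits of each type with $\deg\calP\le96$.
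\[
\begin{array}{c|c|ccccccc|cc}
\text{core}&\deg\calP&t=0&1&2&3&4&5&6&\text{in }\Gamma(8)&\text{in }\Gamma(16)\\ \hline
\emptyset&2^t&1&2&3&6&11&22&44&45&89\\
(3)&6\cdot2^t&1&3&7&18&42&&&29&71\\
(4)&12\cdot2^t&1&3&8&21&&&&12&33\\
(3,3)&18\cdot2^t&1&3&8&&&&&4&12\\
(5)&30\cdot2^t&1&3&&&&&&1&4\\
(6)&54\cdot2^t&1&&&&&&&0&1\\
(4,3)&72\cdot2^t&1&&&&&&&0&1\\
(4,4)&96\cdot2^t&1&&&&&&&0&1\\ \hline
\text{total}&&&&&&&&&91&212
\end{array}
\]
The bounds $\deg\calP\le6$ and $\deg\calP\le12$ give $7$ and $17$ portraits, in agreement with \cite{Fa,DK}.

\end{document}
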